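\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}


\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newcommand{\BR}{\mathcal{B}_R^{\delta}}
\newcommand{\Bmax}{\mathcal{B}^{\delta}}
\newcommand{\KR}{\mathcal{K}_R^{\delta}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Mloc}{M_{\mathrm{loc}}}

\begin{document}
\title[Bochner-Riesz means for Fourier-Bessel expansions]
{Almost everywhere convergence of the Bochner-Riesz means for
Fourier-Bessel expansions: a short real-variable proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciaurri and Roncal found the exact range of $p$ in which the Bochner-Riesz
means of the Fourier-Bessel expansion of every
$f\in L^p((0,1),x^{2\nu+1}\,dx)$ converge almost everywhere. We give a short
and self-contained proof of their theorem, critical exponent included. The
kernel is estimated by finite propagation speed, the endpoint inequality comes
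from H\"older's inequality, and below the critical exponent the means of a
power function diverge at every point. The same kernel estimate also gives
their strong, restricted weak and weighted inequalities for the maximal
operator.
\end{abstract}

\maketitle

\section{Introduction and main results}

Fix $\nu>-1$, write $s_1<s_2<\cdots$ for the positive zeros of the Bessel
function $J_\nu$, and put $d\mu(x)=x^{2\nu+1}\,dx$. We abbreviate
$L^p=L^p((0,1),d\mu)$. The functions
\[
\psi_j(x)=\frac{\sqrt2}{|J_{\nu+1}(s_j)|}\,x^{-\nu}J_\nu(s_jx),
\qquad j\ge1,
\]
form an orthonormal basis of $L^2$ (see \cite{Hoch}). For $f\in L^1$ and
$\delta>0$, the Bochner-Riesz means of the expansion of $f$ are
\[
\BR(f,x)=\sum_{j\ge1}\Big(1-\frac{s_j^2}{R^2}\Big)_+^\delta a_j(f)\psi_j(x),
\qquad a_j(f)=\int_0^1f\psi_j\,d\mu,
\]
and their maximal operator is $\Bmax(f,x)=\sup_{R>0}|\BR(f,x)|$.

\'O. Ciaurri and L. Roncal studied the uniform boundedness of these means in
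\cite{CR05,CR07}. In \cite{CR} they settled the almost everywhere convergence
and the behaviour of $\Bmax$, taking as a model the work of S. Chanillo and
B. Muckenhoupt on Jacobi series \cite{CM93}. Related results for Fourier
integrals of radial functions appear in \cite{CM86,Kan,Koj,CTV}, and for the
partial sums of Fourier-Bessel series in \cite{Stem}.

Our purpose is to give a simpler proof of the main theorem of \cite{CR}, using
no result from \cite{CR05,CR07,CR}. The theorems stated below are all due to
Ciaurri and Roncal. Set
\[
\alpha=\nu+\tfrac12,\qquad D=2\nu+2=2\alpha+1,
\]
and define two conjugate exponents $1\le p_0<p_1\le\infty$ by
\[
\frac{D}{p_0}=\min\{D,\alpha+1+\delta\},\qquad
\frac{D}{p_1}=\max\{0,\alpha-\delta\}.
\]
They are called $p_0(\delta)$ and $p_1(\delta)$ in \cite{CR}. Here is the main
theorem.

\begin{Theo}\label{th:ae}
For $\nu>-1$, $\delta>0$ and $1\le p<\infty$, the convergence
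\[
\lim_{R\to\infty}\BR(f,x)=f(x)\quad\text{a.e.}
\]
holds for every $f\in L^p$ if and only if $p\ge p_0$.
\end{Theo}

For $p<p_0$ we obtain a little more, namely an explicit $f\in L^p$ whose means
are unbounded at every point of $(0,1)$. The next three results describe the
maximal operator. Only the second of them is needed for Theorem~\ref{th:ae}.

\begin{Theo}\label{th:strong}
For $\nu>-1$, $\delta>0$ and $1<p\le\infty$, the operator $\Bmax$ is bounded on
$L^p$ if and only if $\delta>\nu+1/2$ or $p_0<p<p_1$.
\end{Theo}

\begin{Theo}\label{th:weak}
For $\nu>-1$ and $\delta>0$, we have
$\|\Bmax f\|_{p_0,\infty}\le C\|f\|_{p_0}$.
\end{Theo}

\begin{Theo}\label{th:rest}
For $0<\delta<\nu+1/2$ and every measurable $E\subset(0,1)$, we have
$\|\Bmax\chi_E\|_{p_1,\infty}\le C\|\chi_E\|_{p_1}$.
\end{Theo}

The positive half of Theorem~\ref{th:strong} is a case of an inequality with
two power weights. In our notation, the $C_p$ conditions of \cite{CR} on a pair
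$(b,B)$ are
\begin{gather*}
B\le b,\qquad b+D/p>D/p_1\quad(\ge\text{ if }p=\infty),\\
B+D/p<D,\qquad B+D/p\le\alpha+1+\delta.
\end{gather*}
When $B=b$ it is also required that $b+D/p>\alpha-\delta$ and, if $p<\infty$,
that $B+D/p<\alpha+1+\delta$.

\begin{Theo}\label{th:weight}
For $\nu>-1$, $\delta>0$ and $1<p\le\infty$, the $C_p$ conditions imply
$\|x^b\Bmax f\|_p\le C\|x^Bf\|_p$.
\end{Theo}

The negative half comes from the following lower bounds, which combine
Theorems 6 and 7 of \cite{CR}.

\begin{Theo}\label{th:neg}
For $0<\delta\le\nu+1/2$ and all large $R$,
\[
(\log R)^{1/p_0}\le
C\sup_{E\subset(0,1)}\frac{\|\BR\chi_E\|_{p_0}}{\|\chi_E\|_{p_0}}
\le C'\sup_{\|f\|_{p_1}=1}\|\BR f\|_{p_1,\infty}.
\]
\end{Theo}

The only earlier proof of Theorem~\ref{th:ae} that we know is the one in
\cite{CR}. It has three parts, and we simplify each of them.

The first part is a pointwise bound for the kernel. It is quoted from
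\cite{CR05}, where the kernel is written as its analogue for the Hankel
transform plus a contour integral involving Hankel functions. We obtain the
same bound from an energy identity and Taylor's formula, using the size of
$\psi_j$ but not its oscillation. Estimating kernels by finite propagation speed
is a method of J. Cheeger, M. Gromov and M. Taylor \cite{CGT}. It was applied to
Bochner-Riesz means on manifolds with boundary by C. D. Sogge \cite{Sog}, and
combined with approximation theory in dimension one by C. Remling \cite{Rem}.
What we observe is that for Fourier-Bessel series it loses nothing, even at
the origin and for $\nu<-1/2$.

The second part is the weak type inequality, for which \cite{CR} treats four
regions separately. We only remove a neighbourhood of the diagonal, as is
customary for radial functions (compare \cite{CM86,CTV,CR07}). All the rest is
handled by one application of H\"older's inequality.

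The third part is divergence. Following C. Meaney \cite{Mea}, the proof in
\cite{CR} combines a theorem of G. H. Hardy and M. Riesz with $L^p$ estimates for
$\psi_j$, the uniform boundedness principle, Egoroff's theorem and a
Cantor-Lebesgue argument. We keep the Hardy-Riesz step, which we prove, and
replace the others by computing the coefficients of $x^{-\beta}$.

Section~\ref{sec:ae} reduces Theorem~\ref{th:ae} to Theorem~\ref{th:weak}.
Section~\ref{sec:weak} derives Theorems~\ref{th:weak} and~\ref{th:rest} from the
kernel estimate, Lemma~\ref{lem:kernel}, whose proof is in
Section~\ref{sec:kernel}. These three sections contain the whole proof of the
main theorem. Sections~\ref{sec:weight} and~\ref{sec:neg} deal with the
remaining norm inequalities.

We write $\|\cdot\|_p$ and $\|\cdot\|_{p,\infty}$ for the norm of $L^p$ and the
quasinorm of weak $L^p$, with $L^{\infty,\infty}=L^\infty$. A function
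$f\in L^1$ is extended by zero to $(0,\infty)$. Constants may depend on the
fixed parameters and auxiliary functions, but never on $R$, and $X\simeq Y$
means that $X/Y$ lies between two positive constants. The Fourier transform
is $\widehat F(t)=\int_{\mathbb R}F(s)e^{-ist}\,ds$.

\section{Proof of Theorem \ref{th:ae}}\label{sec:ae}

We begin with some classical facts, for which we refer to \cite[Chapters 3, 7
and 15]{Wat}. The function $\J_\nu(t)=t^{-\nu}J_\nu(t)$ is even and entire,
$\J_\nu(0)>0$, and $\J_\nu'(t)=-t\J_{\nu+1}(t)$. Moreover,
\begin{gather}
J_\nu(t)=\sqrt{\frac{2}{\pi t}}
\Big(\cos\Big(t-\frac{\pi\alpha}{2}\Big)+O(t^{-1})\Big),\qquad t\ge1,
\label{eq:asym}\\
s_j=\pi\Big(j+\frac\nu2-\frac14\Big)+O(j^{-1}).\label{eq:zeros}
\end{gather}
In particular $s_j\simeq j$, and $s_{j+1}-s_j\ge\kappa$ for some $\kappa>0$.
Using \eqref{eq:asym} for the orders $\nu$ and $\nu+1$, we find
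\begin{equation}\label{eq:cj}
\psi_j(x)=c_j\J_\nu(s_jx),\qquad c_j=\sqrt\pi\,s_j^\alpha\,(1+O(j^{-1})),
\end{equation}
and
\begin{equation}\label{eq:size}
|\psi_j(x)|\le C(x+1/s_j)^{-\alpha},\qquad 0\le x\le1.
\end{equation}
Bessel's equation says that $L\psi_j=s_j^2\psi_j$, where
$Lu=-x^{-2\alpha}(x^{2\alpha}u')'$. So, for $g\in C_c^\infty(0,1)$, the
coefficients $a_j(g)=s_j^{-2k}a_j(L^kg)$ decay faster than any power of $j$.
Hence $\sum a_j(g)\psi_j$ and all its termwise derivatives converge absolutely
and uniformly on $[0,1]$. By completeness, the sum is $g$.

\subsection{Sufficiency}
Let $f\in L^p\subset L^{p_0}$. For $g\in C_c^\infty(0,1)$, the preceding remark
gives $\BR g\to g$ everywhere, and therefore
\[
\limsup_{R\to\infty}|\BR f-f|\le\Bmax(f-g)+|f-g|.
\]
By Theorem~\ref{th:weak}, the weak $L^{p_0}$ quasinorm of the left side is at
most $C\|f-g\|_{p_0}$. This can be made arbitrarily small, so the left side
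vanishes almost everywhere.

\subsection{Necessity}
The following lemma is a form of the limitation theorem of Hardy and Riesz
\cite[Theorem 21]{HR}. Its proof uses the standard representation of a smooth
function by a fractional derivative; see \cite[Section 4.1]{Zha} for a similar
use.

\begin{Lem}\label{lem:HR}
For $f\in L^1$, $x\in(0,1)$ and $j\ge1$,
\[
|a_j(f)\psi_j(x)|\le Cs_j^\delta\,\Bmax(f,x).
\]
\end{Lem}

\begin{proof}
Fix $\eta\in C_c^\infty(-1,1)$ with $\eta(0)=1$ and an integer $n>\delta+2$, and
let
\[
h(u)=c\int_u^\infty(w-u)^{n-\delta-2}\eta^{(n)}(w)\,dw.
\]
This function is continuous and vanishes for $u\ge1$. Integrating by parts $n$
times gives $h(u)=O(|u|^{-\delta-2})$ as $u\to-\infty$, so $h$ is integrable. By
the beta integral and Taylor's formula, for a suitable $c$,
\[
\int_{\mathbb R}(u-t)_+^\delta h(u)\,du
=\frac{(-1)^n}{(n-1)!}\int_t^\infty(w-t)^{n-1}\eta^{(n)}(w)\,dw=\eta(t).
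\]
Put $\tau=\kappa s_j$. Then $\eta((s_i^2-s_j^2)/\tau)$ is $1$ for $i=j$ and $0$
otherwise, whence
\[
a_j(f)\psi_j(x)=\tau^{-\delta}\int_{-\infty}^1
\Big(\sum_i(s_j^2+\tau u-s_i^2)_+^\delta\,a_i(f)\psi_i(x)\Big)h(u)\,du.
\]
The inner sum is zero if $s_j^2+\tau u\le0$. Otherwise it equals
$R^{2\delta}\BR(f,x)$ with $R^2=s_j^2+\tau u\le Cs_j^2$, and the lemma follows.
\end{proof}

Let $1\le p<p_0$. Then $D/p_0=\alpha+1+\delta$, and we can choose $\beta$ with
$\alpha+1+\delta<\beta<D/p$. The function $f(x)=x^{-\beta}$ belongs to $L^p$, and
\[
a_j(f)=c_js_j^{\beta-D}\int_0^{s_j}t^{\nu+1-\beta}J_\nu(t)\,dt.
\]
Weber's integral \cite[13.24]{Wat} states that
\[
\int_0^\infty t^{\nu+1-\beta}J_\nu(t)\,dt
=2^{\nu+1-\beta}\,\frac{\Gamma(\nu+1-\beta/2)}{\Gamma(\beta/2)}>0,
\qquad \alpha+1<\beta<D.
\]
So $a_j(f)\simeq s_j^{\beta-\alpha-1}$ for large $j$, and
$s_j^{-\delta}a_j(f)\to\infty$.

Suppose that $\Bmax(f,x)<\infty$ at some $x\in(0,1)$. Lemma~\ref{lem:HR} forces
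$\psi_j(x)\to0$. By \eqref{eq:asym} and \eqref{eq:cj}, this means that
$\cos\theta_j\to0$, where $\theta_j=s_jx-\pi\alpha/2$. But
\[
|\cos\theta_j|+|\cos\theta_{j+1}|\ge|\sin(\theta_{j+1}-\theta_j)|
\longrightarrow\sin\pi x>0
\]
by \eqref{eq:zeros}. Thus the means of $f$ are unbounded as $R\to\infty$ at
every point of $(0,1)$. \qed

\section{A pointwise bound for the maximal operator. Proofs of Theorem
\ref{th:weak} and Theorem \ref{th:rest}}\label{sec:weak}

We have $\BR(f,x)=\int_0^1\KR(x,y)f(y)\,d\mu(y)$, where $\KR(x,y)$ is the sum in
the next lemma for $m(s)=(1-s^2)_+^\delta$. For this choice of $m$, the bound is
equivalent to the one found in \cite{CR05}.

\begin{Lem}\label{lem:kernel}
Let $\delta>0$. Let $m$ be an even function that vanishes for $|s|\ge1$ and is
smooth in $(-1,1)$, with $|m^{(k)}(s)|\le C_k(1-|s|)^{\delta-k}$ there for every
$k\ge0$. Then, for $R>0$ and $x,y\in[0,1]$,
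\[
\Big|\sum_jm(s_j/R)\psi_j(x)\psi_j(y)\Big|\le
\frac{CR^D}{(1+R|x-y|)^{1+\delta}(1+Rx)^\alpha(1+Ry)^\alpha}.
\]
\end{Lem}

If $Rx>1$ and $|x-y|<x/2$, the lemma gives
\[
|\KR(x,y)|\,y^{2\alpha}\le CR(1+R|x-y|)^{-1-\delta}.
\]
The right side decreases with $|x-y|$, and its integral over $y\in\mathbb R$ is a
constant. For all other $(x,y)$, the inequality $x+y\le2x+|x-y|$ gives
$1+Rx+Ry\le5(1+R|x-y|)$. Consequently,
\begin{equation}\label{eq:split}
\Bmax f\le C(\Mloc f+Gf),
\end{equation}
where
\begin{gather*}
\Mloc f(x)=\sup_{0<r\le x/2}\frac1{2r}\int_{x-r}^{x+r}|f(y)|\,dy,\\
Gf(x)=\sup_{R>0}R^D\int_0^1H(Rx,Ry)|f(y)|\,d\mu(y),\\
H(X,Y)=(1+X+Y)^{-1-\delta}(1+X)^{-\alpha}(1+Y)^{-\alpha}.
\end{gather*}
Since $y\simeq x$ in its definition, $\Mloc$ is dominated by the
Hardy-Littlewood maximal operator of the doubling measure $\mu$. It is therefore
of weak type $(1,1)$ and bounded on $L^p$ for $1<p\le\infty$, and only $G$ has to
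be estimated. For this we use
\begin{equation}\label{eq:H}
H(X,Y)\le X^{-D/p_0}(1+Y)^{-\alpha_+},\qquad\alpha_+=\max\{\alpha,0\}.
\end{equation}
Indeed, $H(X,Y)\le(1+X)^{-\alpha-1-\delta}(1+Y)^{-\alpha}$ if $\alpha\ge0$, and
$H(X,Y)\le(1+X+Y)^{-D-\delta}$ if $\alpha<0$.

\begin{proof}[Proof of Theorem \ref{th:weak}]
The function $(1+Y)^{-\alpha_+}$ lies in $L^{p_1}((0,\infty),d\mu)$, because
either $p_1=\infty$ or $D/p_1=\alpha-\delta<\alpha$. By \eqref{eq:H} and
H\"older's inequality,
\[
Gf(x)\le C\sup_{R>0}R^D(Rx)^{-D/p_0}R^{-D/p_1}\|f\|_{p_0}
=Cx^{-D/p_0}\|f\|_{p_0}.
\]
This suffices, since $\mu((0,t))=t^D/D$ shows that $x^{-D/q}$ is in weak $L^q$
for every~$q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rest}]
For any $\nu>-1$ and $\delta>0$ we have $0\le D/p_1\le\alpha_+$. Hence
\eqref{eq:H} and the symmetry of $H$ give
\begin{equation}\label{eq:hom}
R^DH(Rx,Ry)\le\min\{x^{-D/p_0}y^{-D/p_1},\,x^{-D/p_1}y^{-D/p_0}\}.
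\end{equation}
Recall the elementary inequality
\begin{equation}\label{eq:kolm}
\int_E|g|\,d\mu\le C\|g\|_{q,\infty}\,\mu(E)^{1-1/q},\qquad1<q\le\infty.
\end{equation}
When $\delta<\alpha$ we may take $q=p_0$, and we get
\[
G\chi_E(x)\le x^{-D/p_1}\int_Ey^{-D/p_0}\,d\mu(y)
\le Cx^{-D/p_1}\mu(E)^{1/p_1}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{th:weight}}\label{sec:weight}

On $(0,1)$ we have $x^b\Mloc f\le C\Mloc(y^Bf)$. So, by \eqref{eq:split}, it is
enough to show that $\|x^bGf\|_p\le C$ when $\|x^Bf\|_p=1$. Let $p'$ be the
conjugate of $p$ and put $\lambda=B+D/p$. The hypotheses give $\lambda\le D/p_0$
and $\lambda<D$.

Suppose first that $D/p_1<\lambda<D/p_0$. We use \eqref{eq:hom}, substitute
$y=tx$ and apply Minkowski's inequality:
\begin{align*}
\|x^bGf\|_p\le\|x^BGf\|_p
&\le\int_0^\infty\min\{t^{D/p_0},t^{D/p_1}\}\,\|x^Bf(tx)\|_p\,\frac{dt}t\\
&\le\int_0^\infty\min\{t^{D/p_0},t^{D/p_1}\}\,t^{-\lambda}\,\frac{dt}t<\infty.
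\end{align*}
The case $\lambda=D/p_1$, $B<b$ reduces to this one by increasing $B$ slightly.

If $\lambda<D/p_1$, then $y^{-B-D/p_0}\in L^{p'}$. Now \eqref{eq:hom} and
H\"older's inequality give $x^bGf(x)\le Cx^{b-D/p_1}$, and this function is in
$L^p$ by hypothesis.

Two cases remain. One is $\lambda=D/p_0$, where the $C_p$ conditions force $B<b$
or $p=\infty$. The other is $\lambda=D/p_1$, $B=b$, where they force $p=\infty$
and $\lambda=0>\alpha-\delta$. In both cases $x^{b-\lambda}\in L^p$,
$\lambda\ge0$ and $\alpha-\delta<\lambda\le\alpha+1+\delta$. With
$\sigma=(\lambda-\alpha)_+\in[0,1+\delta]$, we have
\[
H(X,Y)\le(1+X)^{-\alpha-\sigma}(1+Y)^{\sigma-\alpha-1-\delta}
\le X^{-\lambda}(1+Y)^{\sigma-\alpha-1-\delta}.
\]
The function $Y^{-B}(1+Y)^{\sigma-\alpha-1-\delta}$ is in
$L^{p'}((0,\infty),d\mu)$, because $\lambda<D$ and
$\alpha+\sigma<\lambda+\delta$. H\"older's inequality then yields
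\[
Gf(x)\le C\sup_{R>0}R^D(Rx)^{-\lambda}R^{B-D/p'}=Cx^{-\lambda},
\]
as required. \qed

\section{Proofs of Theorem \ref{th:neg} and Theorem \ref{th:strong}}
\label{sec:neg}

As in \cite{CR}, the lower bound comes from $\KR(0,\cdot)$ and Sonine's integral
\cite[12.11]{Wat},
\begin{equation}\label{eq:sonine}
\int_0^1(1-s^2)^\delta s^{2\alpha}\J_\nu(sY)\,ds
=2^\delta\Gamma(\delta+1)\J_{\nu+\delta+1}(Y).
\end{equation}
We connect the two by a Riemann sum. A qualitative rescaling argument of this
kind, on closed manifolds, appears in \cite[Proposition 2.4]{Zha}.

\begin{proof}[Proof of Theorem \ref{th:neg}]
The second inequality follows by duality from the symmetry of $\KR$ and
\eqref{eq:kolm} with $q=p_1$. To prove the first, call $A_R$ the supremum over
$E$. Take a real even $m\in C_c^\infty(-1,1)$ equal to $1$ on $[-1/2,1/2]$, and set
\[
g(y)=\sum_jm\Big(\frac{s_j}{2R}\Big)\psi_j(0)\psi_j(y).
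\]
Then $\BR g=\KR(0,\cdot)$. Lemma~\ref{lem:kernel}, with $D$ in place of $\delta$,
gives $|g(y)|\le CR^D(1+Ry)^{-D-1}$. Writing
$g=\int_0^\infty(\chi_{\{g>t\}}-\chi_{\{g<-t\}})\,dt$, we obtain
\[
\|\KR(0,\cdot)\|_{p_0}\le2A_R\int_0^\infty\mu(\{|g|>t\})^{1/p_0}\,dt
\le CA_RR^{D/p_1}.
\]
Equivalently, $k_R(Y)=R^{-D}\KR(0,Y/R)$ has norm at most $CA_R$ in
$L^{p_0}((0,R),d\mu)$.

Let $F_Y(s)$ be the integrand in \eqref{eq:sonine}, extended by zero for $s>1$,
and let $\gamma=\min\{\delta,1/2\}$. Since $\alpha\ge\delta>0$, both $\J_\nu$ and
$\J_\nu'$ are bounded. So $|F_Y|\le C$, and $F_Y$ is H\"older continuous of
order $\gamma$ with constant $C(1+Y)$. By \eqref{eq:cj}, \eqref{eq:zeros} and
\eqref{eq:sonine},
\begin{align*}
k_R(Y)&=\J_\nu(0)\,\frac\pi R\sum_jF_Y(s_j/R)\,(1+O(j^{-1}))\\
&=c\,\J_{\nu+\delta+1}(Y)+O((1+Y)R^{-\gamma}),
\end{align*}
with $c>0$. Take norms in $L^{p_0}((0,T),d\mu)$, where $T=R^{\gamma/(D+1)}$. The
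error has norm $O(1)$. By \eqref{eq:asym}, for large $Y$ the main term is
$c'Y^{-D/p_0}(\cos(Y-c'')+O(Y^{-1}))$ with $c'>0$, so its norm is comparable to
$(\log T)^{1/p_0}$. Hence $(\log R)^{1/p_0}\le CA_R$ for large $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:strong}]
Sufficiency is Theorem~\ref{th:weight} with $b=B=0$. Suppose now that
$\delta\le\alpha$ and that $\Bmax$ is bounded on $L^p$ for some
$p\notin(p_0,p_1)$. The symmetric operators $\BR$ are then uniformly bounded on
$L^p$ and on $L^{p'}$. By interpolation they are uniformly bounded on $L^{p_0}$,
which contradicts Theorem~\ref{th:neg}.
\end{proof}

\section{Proof of Lemma \ref{lem:kernel}}\label{sec:kernel}

We shall subtract from the multiplier a band-limited approximation, which
contributes nothing to the sum, and estimate the remainder in absolute value.
Two auxiliary lemmas are needed. The first expresses finite propagation speed.

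\begin{Lem}\label{lem:wave}
Let $F$ be an even Schwartz function with $\widehat F$ supported in
$[-\rho,\rho]$. If $x,y\in[0,1]$ and $|x-y|>\rho$, then
\[
K_F(x,y):=\sum_jF(s_j)\psi_j(x)\psi_j(y)=0.
\]
\end{Lem}

\begin{proof}
For $0<a<1$ and a real $g\in C_c^\infty(a,1)$, let
\[
u(x,t)=\sum_ja_j(g)\cos(s_jt)\psi_j(x).
\]
By the rapid decay of $a_j(g)$, this function is smooth on
$[-1,1]\times\mathbb R$. It is even in each variable, and for $0<x<1$ it
satisfies $x^{2\alpha}u_{tt}=(x^{2\alpha}u_x)_x$, $u(x,0)=g(x)$ and $u_t(x,0)=0$.
Consider the energy
\[
e(t)=\int_0^{a-t}(u_t^2+u_x^2)\,x^{2\alpha}\,dx,\qquad0\le t<a.
\]
The $t$-derivative of the integrand is $2(x^{2\alpha}u_xu_t)_x$, and
$x^{2\alpha}u_x=O(x^D)$ tends to zero at the origin. Therefore
\[
e'(t)=-x^{2\alpha}(u_t-u_x)^2\big|_{x=a-t}\le0.
\]
As $e(0)=0$, the energy vanishes identically, and so $u(x,t)=0$ for
$0\le x<a-|t|$.

By symmetry we may assume $x+\rho<y$. Taking $a=x+\rho$, Fourier inversion gives
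\[
\int_0^1K_F(x,z)g(z)\,d\mu(z)
=\frac1{2\pi}\int_{-\rho}^{\rho}\widehat F(t)\,u(x,t)\,dt=0.
\]
Since $g$ is arbitrary and $K_F$ is continuous, $K_F(x,\cdot)=0$ on $(a,1]$.
\end{proof}

Fix an even Schwartz function $\varphi$ such that $\widehat\varphi$ is supported
in $[-1/2,1/2]$ and equals $1$ near the origin. Then $\int\varphi=1$, and all
the higher moments of $\varphi$ vanish.

\begin{Lem}\label{lem:approx}
Let $m$ be as in Lemma~\ref{lem:kernel}, and put
$m_\varepsilon(s)=\int_{\mathbb R}m(s-\varepsilon v)\varphi(v)\,dv$. For every
$N>0$,
\[
|m(s)-m_\varepsilon(s)|\le
C_N\,\varepsilon^\delta\Big(1+\frac{|s-1|}{\varepsilon}\Big)^{-N},
\qquad s\ge0,\quad\varepsilon>0.
\]
\end{Lem}

\begin{proof}
Let $h=|s-1|$. We have $|m(s-w)|\le C(h+|w|)^\delta$ for all real $w$, and this
settles the case $h\le\varepsilon$. If $h>\varepsilon$, take an integer
$n\ge N+\delta$, and let $P$ be the Taylor polynomial of degree $n-1$ of
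$w\mapsto m(s-w)$ at $0$. Then
\[
|m(s-w)-P(w)|\le Ch^\delta(|w|/h)^n,\qquad w\in\mathbb R.
\]
For $|w|\le h/2$ this is Taylor's formula. For $|w|>h/2$, the bound holds
separately for $m(s-w)$ and for each term of $P$. Since
$\int P(\varepsilon v)\varphi(v)\,dv=m(s)$, we conclude that
$|m(s)-m_\varepsilon(s)|\le Ch^\delta(\varepsilon/h)^n
\le C\varepsilon^\delta(\varepsilon/h)^N$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
Let $S$ be the sum to be estimated, and put
\[
r=|x-y|,\qquad W=(x+1/R)^{-\alpha}(y+1/R)^{-\alpha},\qquad
\omega_j=1+(s_j/R)^{2\alpha}.
\]
The claim is that $|S|\le CWR(1+Rr)^{-1-\delta}$. The quotient
$(x+1/R)/(x+1/s_j)$ lies between $1$ and $s_j/R$. From \eqref{eq:size},
$s_j\simeq j$ and $2\alpha>-1$, we therefore get
\begin{equation}\label{eq:omega}
|\psi_j(x)\psi_j(y)|\le CW\omega_j,\qquad\sum_{s_j\le R}\omega_j\le CR.
\end{equation}
This proves the claim when $Rr\le1$.

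Let $Rr>1$, and choose $\varepsilon=1/(Rr)$. As
$\widehat{m_\varepsilon}(t)=\widehat m(t)\widehat\varphi(\varepsilon t)$, the even
function $F(s)=m_\varepsilon(s/R)$ has a smooth Fourier transform supported in
$[-r/2,r/2]$. By Lemma~\ref{lem:wave}, replacing $m$ by $m-m_\varepsilon$ does
not change $S$. Lemma~\ref{lem:approx}, with $N=2|\alpha|+2$, now gives
\[
|S|\le CW(Rr)^{-\delta}\sum_j\omega_j\,(1+r|s_j-R|)^{-N}.
\]
By \eqref{eq:omega}, the terms of the last sum with $s_j\le R/2$ add up to at
most $CR(Rr)^{-N}\le C/r$. For the other terms, $1/2<s_j/R\le1+r|s_j-R|$, and so
$\omega_j\le C(1+r|s_j-R|)^{2|\alpha|}$. They add up to at most
\[
C\sum_j(1+r|s_j-R|)^{-2}\le\frac Cr,
\]
because the $s_j$ are $\kappa$-separated and $r\le1$. Thus
$|S|\le CWR(Rr)^{-1-\delta}$.
\end{proof}

\end{document}
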